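\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{nota*}{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\UT}{UT}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Extending generic measure-preserving actions to nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a countable nilpotent group and $\Delta$ an infinite subgroup which is finitely generated or torsion-free. We prove that a generic measure-preserving action of $\Delta$ extends to a free action of $\Gamma$ if and only if certain systems of equations and inequations over $\Delta$ are solvable in $\Delta$ whenever they are solvable in $\Gamma$. The abelian case is due to Melleray and Ageev. As applications, a generic action of the integer Heisenberg group extends to the Heisenberg group over $\Z[i]$ but not to the one over $\Z[1/2]$, and the extension problem for finitely generated nilpotent groups is undecidable.
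\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be the Polish group of automorphisms of a standard atomless probability space $(X,\mu)$. The measure-preserving actions of a countable group $\Gamma$ form a Polish space $\Hom(\Gamma,G)$, and each subgroup $\Delta\le\Gamma$ gives a restriction map $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$. We study the following problem: for which pairs does a generic action of $\Delta$, in the sense of Baire category, extend to a free action of $\Gamma$?

The first result of this kind is King's theorem \cite{King} that a generic transformation has roots of all orders. It was followed by work of Ageev \cite{Ag03}, de la Rue and de Sam Lazaro \cite{RS}, and Tikhonov \cite{Tik}. Melleray \cite{Mel} proved that the extension exists when $\Gamma$ is abelian and $\Delta$ is finitely generated, by showing that $\Res$ is \emph{category-preserving}. Ageev \cite{Ag12} then settled the abelian case: the extension exists unless $\Delta$ is infinite of finite exponent and $\Gamma$ does not embed in $\Delta$.\footnote{The last section of \cite{Ag12}, which we have not been able to consult, discusses non-abelian questions.} Related results for isometries of the Urysohn space were recently obtained by Carroy and Melleray \cite{CM}. For non-abelian groups, \cite{Mel} gives several counterexamples and raises the problem of deciding when $\Res$ is category-preserving or has comeager image. We solve this problem for finitely generated nilpotent groups, and in somewhat greater generality.

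The answer is a weakening of existential closedness. By a \emph{word} we mean an element $w$ of the free product $\Delta*F_k$, where $F_k$ is free on $x_1,\dots,x_k$. It has a value $w(\bar\gamma)\in\Gamma$ at each $\bar\gamma\in\Gamma^k$. A \emph{conjugacy word} is a product of elements of $\Delta$ and of the subgroups $x_i^{-1}\Delta x_i$.

\begin{defn*}
A tuple $\bar\rho\in\Delta^k$ is \emph{compatible} with $\bar\gamma\in\Gamma^k$ if $v(\bar\rho)=1$ for every conjugacy word $v$ such that $v(\bar\gamma)=1$. We say that $\Delta$ is \emph{c-existentially closed} in $\Gamma$ if, for every $k$, every $\bar\gamma\in\Gamma^k$ and every finite set of words which are nontrivial at $\bar\gamma$, there is $\bar\rho\in\Delta^k$, compatible with $\bar\gamma$, at which all these words are nontrivial.
\end{defn*}

\begin{maintheorem}
Let $\Gamma$ be a countable nilpotent group and $\Delta$ an infinite subgroup which is finitely generated or torsion-free. The following are equivalent:
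\begin{enumerate}
\item[(i)] a generic action of $\Delta$ extends to a free action of $\Gamma$;
\item[(ii)] a generic action of $\Delta$ extends to a faithful action of $\Gamma$;
\item[(iii)] $\Res\colon\Hom(\Gamma,G)\to\Hom(\Delta,G)$ is category-preserving;
\item[(iv)] $\Delta$ is c-existentially closed in $\Gamma$.
\end{enumerate}
The implications {\rm (iv)$\Rightarrow$(iii)$\Rightarrow$(i)} hold for every countable amenable group $\Gamma$ and every infinite solvable subgroup $\Delta$.
\end{maintheorem}

For finite $\Delta$, condition (iii) always holds \cite{Mel}, so all finitely generated subgroups of countable nilpotent groups are accounted for. The last assertion of the theorem contains Melleray's theorem and the positive half of Ageev's, and its proof uses neither. If $\Delta$ is as in the theorem and is abelian, normal or of finite index, then (iv) just says that $\Gamma=\Delta Z(\Gamma)$. In general it is more subtle. For a countable commutative ring $R\supseteq\Z$, a generic action of $\UT_3(\Z)$ extends to a free action of $\UT_3(R)$ exactly when $R/\Z$ is torsion-free. Moreover, no algorithm decides whether a generic action of $\UT_5(\Z)$ extends to a given finitely generated nilpotent overgroup.

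One would like the same equivalence for all countable nilpotent pairs, or for virtually nilpotent groups. We show that both statements are false. In particular, a generic transformation does extend to a free action of $\Z\wr\Z/2\Z$. We have no replacement for (iv) in those settings.

To prove that (iv) is sufficient, we co-induce and then select one coordinate at random. For necessity we use points of local density, as in \cite{King,Ag12,Mel}. We test such a point against finite actions carrying a random coloring. This forces each element of $\Gamma$ to move points like an element of $\Delta$, and a recurrence argument shows that these elements of $\Delta$ solve the required equations.

Section 2 collects the background. Section 3 contains the proof of the theorem, its consequences, and the counterexamples to the stronger statements.

\section{Background and terminology}

\subsection{The space of actions}
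Our general reference is \cite{Kec}. Actions are measure-preserving left actions on standard probability spaces, and null sets are ignored. We identify $g\in G$ with the unitary operator $h\mapsto h\circ g^{-1}$; the topology of $G$ is then both the weak and the strong operator topology.

\begin{nota*}
A \emph{labelling} is a measurable function on $X$ with finitely many values, and $d(f,f')=\mu(\{f\ne f'\})$. The \emph{shift} of a countable group $\Phi$ on $\{0,1\}^\Phi$ is given by $(\beta(s)x)(g)=x(gs)$. With the uniform product measure it is the \emph{Bernoulli shift}.
\end{nota*}

The sets $\{g: d(f\circ g,f\circ g_0)<\eps\}$ form a neighborhood basis at $g_0\in G$. Free actions are comeager in $\Hom(\Gamma,G)$ \cite{GK}. We also need the following consequence of the Ornstein--Weiss theory.

\begin{theorem}[\cite{FW}; see also \cite{Kec}]\label{t:dense}
If $\Gamma$ is countably infinite and amenable, the conjugacy class of any free ergodic action is dense in $\Hom(\Gamma,G)$.
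\end{theorem}

By the topological $0$--$1$ law, a conjugacy-invariant analytic subset of $\Hom(\Gamma,G)$ is then meager or comeager.

If $M\le\Gamma$ acts on a probability space $Z$, the \emph{co-induced} action of $\Gamma$ lives on the space of maps $\xi\colon\Gamma\to Z$ such that $\xi(\gamma n)=n^{-1}\xi(\gamma)$ for $n\in M$. The values on distinct cosets are independent, each with the law of $Z$, and $(g\xi)(\gamma)=\xi(g^{-1}\gamma)$. Evaluation at $1$ is $M$-equivariant.

The next two lemmas are standard.

\begin{lemma}\label{l:match}
Let $\beta$ be the shift on $\{0,1\}^\Phi$ with an atomless invariant measure $\nu$. Let $\beta_n$ be actions of $\Phi$ on atomless spaces $X_n$, and let $b_n\colon X_n\to\{0,1\}$ be such that the law of $(b_n(\beta_n(g)x))_{g\in\Phi}$ tends weak$^*$ to $\nu$. Then there are isomorphisms $\theta_n\colon X_n\to(\{0,1\}^\Phi,\nu)$ such that $\theta_n\beta_n\theta_n^{-1}\to\beta$ and, for each $g$, the equality $\theta_n(x)(g)=b_n(\beta_n(g)x)$ holds with probability tending to $1$.
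\end{lemma}

\begin{proof}
Choose finite sets $D_n$ increasing to $\Phi$ so slowly that the total variation distance between the two marginals on $D_n$ tends to $0$. Choose $\theta_n$ matching the corresponding partitions up to that error. This gives the second assertion. It follows that $\theta_n(\beta_n(s)x)(g)=\theta_n(x)(gs)$ with probability tending to $1$, which gives the first.
\end{proof}

\begin{lemma}\label{l:color}
Let $D$ be a finite family of permutations of a finite set $Y$, such that the points $\delta y$, $\delta\in D$, are distinct for all but a proportion $\alpha$ of the $y\in Y$. Choose $\omega\in\{0,1\}^Y$ uniformly at random. The proportion of $y$ for which $(\omega(\delta y))_{\delta\in D}$ equals a given pattern has mean within $\alpha$ of $2^{-|D|}$, and variance at most $|D|^2/|Y|$.
\end{lemma}

\begin{proof}
The claim about the mean is clear. The patterns at $y$ and $y'$ are independent unless $Dy$ meets $Dy'$, and for each $y$ this happens for at most $|D|^2$ points $y'$.
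\end{proof}

\subsection{Category-preserving maps}

\begin{defn}[\cite{MT}]
A continuous map $p\colon Y\to Z$ between Polish spaces is \emph{category-preserving} if preimages of comeager sets are comeager; equivalently, if $p(U)$ is somewhere dense for each nonempty open $U$. A point $y$ is \emph{locally dense} for $p$ if $\overline{p(U)}$ is a neighborhood of $p(y)$ for each neighborhood $U$ of $y$.
\end{defn}

As observed in \cite{Mel}, the points which are not locally dense have meager image. Indeed, this image is covered by the boundaries of the sets $\overline{p(U)}$, with $U$ in a countable basis.

If $\Res$ is category-preserving, the restrictions of free actions form a nonmeager invariant analytic set, which is therefore comeager. This is the implication (iii)$\Rightarrow$(i) of the main theorem, and (i)$\Rightarrow$(ii) is trivial.

We will show that images are somewhere dense by means of the following lemma.

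\begin{lemma}\label{l:factor}
Let $S\subseteq\Gamma$ be finite, let $f$ and $f_s$ $(s\in S)$ be labellings, and put
\[U=\{\pi\in\Hom(\Gamma,G): d(f\circ\pi(s),f_s)<\eps\text{ for all }s\in S\}.\]
Let $\sigma\in\Hom(\Delta,G)$. Suppose that $\Gamma$ acts on $(X',\mu')$, and that $\phi\colon X'\to X$ is a $\Delta$-factor map onto $\sigma$ such that
\[\mu'(\{\xi: f(\phi(s\xi))\ne f_s(\phi(\xi))\})<\eps\qquad(s\in S).\]
Then $\sigma\in\overline{\Res(U)}$.
\end{lemma}

\begin{proof}
Take increasing finite algebras $\mathcal B_n$, with dense union in the measure algebra, for which $f$ and the $f_s$ are measurable. Choose isomorphisms $\theta_n\colon X'\to X$ with $\theta_n^{-1}B=\phi^{-1}B$ for $B\in\mathcal B_n$. Transporting the action of $\Gamma$ by $\theta_n$ gives $\pi_n\in U$. For $\delta\in\Delta$ and $B,B'\in\mathcal B_n$ we have $\mu(\pi_n(\delta)B\cap B')=\mu(\sigma(\delta)B\cap B')$, so $\Res(\pi_n)\to\sigma$.
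\end{proof}

\subsection{Nilpotent groups and equations}
We write $[a,b]=a^{-1}b^{-1}ab$, and $\UT_N(R)$ for the group of upper unitriangular matrices over $R$. A proper subgroup of a nilpotent group is smaller than its normalizer. For a finitely generated nilpotent group $H$ we use the following classical facts (see \cite{Seg}):
\begin{itemize}
\item all subgroups of $H$ are finitely presented, so there are countably many and they satisfy the ascending chain condition;
\item the torsion elements form a finite subgroup, and $Z(H)$ is infinite if $H$ is;
\item a subgroup $L$ has finite index as soon as $L[H,H]$ does;
\item $H$ embeds in the product of some $\UT_N(\Z)$ and a finite group.
\end{itemize}

For $\bar\gamma\in\Gamma^k$, let $M(\bar\gamma)$ be the group generated by $\Delta$ and the $\gamma_i^{-1}\Delta\gamma_i$. Its elements are the values of conjugacy words at $\bar\gamma$. Thus $\bar\rho$ is compatible with $\bar\gamma$ exactly when there is a homomorphism
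\begin{equation}\label{e:r}
r\colon M(\bar\gamma)\to\Delta,\qquad r(\delta)=\delta,\quad r(\gamma_i^{-1}\delta\gamma_i)=\rho_i^{-1}\delta\rho_i\quad(\delta\in\Delta).
\end{equation}
If $\Gamma$ is nilpotent and $\Delta$ is finitely generated, then the conjugacy words form a finitely generated group and $M(\bar\gamma)$ is finitely presented. In that case compatibility with $\bar\gamma$ amounts to finitely many equations.

\section{Proof of the main result}

It remains to prove (iv)$\Rightarrow$(iii), which is Theorem~\ref{t:suff}, and (ii)$\Rightarrow$(iv), which is Theorem~\ref{t:nec}.

\subsection{Sufficiency}

\begin{lemma}\label{l:words}
Let $\Delta$ be infinite, solvable and c-existentially closed in $\Gamma$. Let $\pi_0\in\Hom(\Gamma,G)$ and $\bar\gamma\in\Gamma^k$. Given a labelling $f$, a finite set $\mathcal W$ of words and $\eps>0$, there are $\bar\rho$ compatible with $\bar\gamma$ and $\sigma\in\Hom(\Delta,G)$ such that
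\[d\bigl(f\circ\sigma(w(\bar\rho)),\,f\circ\pi_0(w(\bar\gamma))\bigr)<\eps\qquad(w\in\mathcal W).\]
\end{lemma}

\begin{proof}
Put $\Phi=\Delta*F_k$. Let $\mathcal C\subseteq\Hom(\Phi,G)$ be the closure of the set of actions $w\mapsto\sigma(w(\bar\rho))$, with $\sigma$ arbitrary and $\bar\rho$ compatible with $\bar\gamma$. It is conjugacy-invariant, and we must show that it contains $w\mapsto\pi_0(w(\bar\gamma))$.

Choose tuples $\bar\rho^{\,n}$ compatible with $\bar\gamma$ such that each word which is nontrivial at $\bar\gamma$ is nontrivial at $\bar\rho^{\,n}$ for large $n$. After passing to a subsequence, each word is either eventually trivial or eventually nontrivial along $(\bar\rho^{\,n})$. Let $\Theta$ be the quotient of $\Phi$ by the eventually trivial words. It contains $\Delta$ and satisfies every law of $\Delta$, so it is infinite and solvable. Evaluation at $\bar\gamma$ factors through $\Theta$.

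Let $x\in\{0,1\}^\Delta$ be uniformly random. The law of $(x(w(\bar\rho^{\,n})))_{w\in\Phi}$ converges to the Bernoulli measure of $\{0,1\}^\Theta\subseteq\{0,1\}^\Phi$. By Lemma~\ref{l:match}, $\mathcal C$ contains a copy of the Bernoulli shift of $\Theta$. By Theorem~\ref{t:dense}, it contains every action of $\Phi$ which factors through $\Theta$.
\end{proof}

The random choice of a coordinate in the next proof is the ``min-hash'' device of Broder \cite{Bro}.

\begin{theorem}\label{t:suff}
Let $\Gamma$ be a countable amenable group and $\Delta$ an infinite solvable subgroup which is c-existentially closed in $\Gamma$. Then $\Res$ is category-preserving.
\end{theorem}

\begin{proof}
Let $U$ be as in Lemma~\ref{l:factor}, with $f_s=f\circ\pi_0(s)$ for some $\pi_0\in\Hom(\Gamma,G)$. Every nonempty open set contains such a $U$, so it suffices to prove that $\Res(U)$ is somewhere dense.

Take $F=\{\gamma_1,\dots,\gamma_k\}\subseteq\Gamma$ with $\sum_{s\in S}|sF\triangle F|<\frac\eps2|F|$, and let $M=M(\bar\gamma)$. The function $p(c)=|F\cap c|$ on $\Gamma/M$ satisfies $\sum_s\|sp-p\|_1<\frac\eps2\|p\|_1$. Hence one of the sets $J=\{p\ge t\}$, $t\ge1$, satisfies
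\[\sum_{s\in S}|sJ\triangle J|<\tfrac\eps2|J|.\]
Renumber $F$ so that $J$ consists of the distinct cosets $\gamma_1M,\dots,\gamma_lM$.

Whenever $s\in S$ and $i,j\le l$ satisfy $s\gamma_iM=\gamma_jM$, choose a conjugacy word $v$ with $v(\bar\gamma)=\gamma_j^{-1}s\gamma_i$, and put $w_{s,i}=x_jvx_i^{-1}$. Then $w_{s,i}(\bar\gamma)=s$. By Lemma~\ref{l:words}, there is $\bar\rho$ compatible with $\bar\gamma$ for which the open set
\[V=\{\sigma\in\Hom(\Delta,G): d(f\circ\sigma(w_{s,i}(\bar\rho)),f_s)<\eps/2\text{ for all these }s,i\}\]
is nonempty. We claim that $V\subseteq\overline{\Res(U)}$.

Fix $\sigma\in V$, and let $r$ be as in \eqref{e:r}. Let $M$ act on $X\times[0,1]$ by $\sigma\circ r$ on the first factor and trivially on the second, and co-induce to $\Gamma$. Write the points of the resulting space as $\xi=(y,u)$, with $y\colon\Gamma\to X$ and $u\colon\Gamma/M\to[0,1]$. Let $\iota(\xi)$ be the almost surely unique $i\le l$ minimizing $u(\gamma_iM)$, and set
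\[\phi(\xi)=\sigma(\rho_i)\,y(\gamma_i),\qquad i=\iota(\xi).\]
Conditionally on $u$, the law of $\phi(\xi)$ is $\mu$. For $\delta\in\Delta$ we have $(\delta\xi)(\gamma_i)=(\gamma_i^{-1}\delta\gamma_i)\,\xi(\gamma_i)$. So $\delta$ fixes $u(\gamma_iM)$ and acts on $y(\gamma_i)$ by $\sigma(\rho_i^{-1}\delta\rho_i)$. Therefore $\phi$ is a $\Delta$-factor map onto $\sigma$.

Let $s\in S$. With probability greater than $1-\eps/2$, the minimum of $u$ on $J\cup s^{-1}J$ is attained in $J\cap s^{-1}J$. On this event, which depends only on $u$, the indices $i=\iota(\xi)$ and $j=\iota(s\xi)$ satisfy $s\gamma_iM=\gamma_jM$. Then $(s\xi)(\gamma_j)=(\gamma_j^{-1}s\gamma_i)\,\xi(\gamma_i)$, whence
\[\phi(s\xi)=\sigma\bigl(\rho_j\,r(\gamma_j^{-1}s\gamma_i)\,\rho_i^{-1}\bigr)\phi(\xi)=\sigma(w_{s,i}(\bar\rho))\,\phi(\xi).\]
Conditioning on $u$, we see that $f(\phi(s\xi))\ne f_s(\phi(\xi))$ with probability less than $\eps$. Lemma~\ref{l:factor} proves the claim.
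\end{proof}

\subsection{Necessity}
We first show that an element of infinite order in $Z(\Delta)$ has to be central in $\Gamma$. The tool is a weak limit property of generic transformations, of a kind familiar from \cite{JL}. Say that $T\in G$ has \emph{property $(\mathrm R_q)$} if there are integers $n_j$ such that, in the weak operator topology,
\[T^{qn_j}\to T\qquad\text{and}\qquad T^{n_j}\to\bigl(1-\tfrac1q\bigr)I+\tfrac1qT.\]

\begin{lemma}\label{l:R}
Let $\Delta$ be a countable amenable group and $z\in Z(\Delta)$ an element of infinite order. For a generic $\sigma\in\Hom(\Delta,G)$, the transformation $\sigma(z)$ has $(\mathrm R_q)$ for all $q\ge1$.
\end{lemma}

\begin{proof}
For each $q$ the condition is $G_\delta$ and conjugacy-invariant. By Theorem~\ref{t:dense}, it is enough to find one free ergodic action satisfying it.

Define a rank one transformation $T$ by cutting and stacking. At stage $j$, cut the tower, of height $h_j$, into $qj^2$ columns, and put one spacer above each column whose index is a multiple of $qj$. The total measure is finite. Disregard the bottom level and the last $qj$ columns. Then $T^{qjh_j}$ moves each point $qj$ columns forward and one level down. The map $T^{jh_j}$ moves each point $j$ columns forward, and one level down for a proportion $1/q$ of the columns. Hence $T^{qjh_j}\to T^{-1}$ and $T^{jh_j}\to(1-\frac1q)I+\frac1qT^{-1}$. Taking adjoints gives $(\mathrm R_q)$ with $n_j=-jh_j$.

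Let $Q=\Delta/\langle z\rangle$ act freely and ergodically on a probability space $X_Q$. There is a cocycle $c\colon Q\times X_Q\to\Delta$ such that $c(\bar\delta,\xi)$ always projects to $\bar\delta$. For finite $Q$, take $c(\bar\delta,\xi)=b(\bar\delta\xi)b(\xi)^{-1}$, where $X_Q=Q$ and $b\colon Q\to\Delta$ is a section. For infinite $Q$, the orbit relation is generated by one aperiodic transformation \cite{OW}, and $c$ can be prescribed freely on that generator. Write $\delta\,c(\bar\delta,\xi)^{-1}=z^{\kappa(\delta,\xi)}$. As $z$ is central, $\kappa$ is a cocycle. The formula $\delta(\xi,x)=(\bar\delta\xi,T^{\kappa(\delta,\xi)}x)$ defines a free ergodic action in which $z$ acts as $\mathrm{id}\times T$, and this transformation has $(\mathrm R_q)$.
\end{proof}

\begin{lemma}\label{l:central}
If $T$ has $(\mathrm R_q)$ for all $q$, then $T$ is central in every nilpotent subgroup $H\le G$ containing it.
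\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $T$ in $H$. If $C\ne H$, pick $g\in H\setminus C$ normalizing $C$. Conjugation by $g$ is an automorphism $u$ of the abelian group $Z(C)$, which contains $T$. In additive notation, $u-1$ is nilpotent and $(u-1)T\ne0$. Let $e\ge1$ be maximal such that $S=(u-1)^eT\ne0$. Then $(u^m-1)^eT=m^eS$ for every $m\geq 1$.

Put $q=m^e$ and return to multiplicative notation. Both $S$ and $S^q$ are products of $2^e$ commuting conjugates of $T^{\pm1}$. Let $(n_j)$ witness $(\mathrm R_q)$. The expression for $S$ shows that $S^{qn_j}\to S$. For each unit vector $h\in L^2(\mu)$,
\[\lim_j\|T^{n_j}h-h\|^2=\tfrac1q\|Th-h\|^2\le\tfrac4q,\]
so the expression for $S^q$ shows that $\limsup_j\|S^{qn_j}h-h\|\le2^{e+1}q^{-1/2}$. Thus $\|Sh-h\|\le2^{e+1}m^{-e/2}$ for all $m$. Hence $S$ is the identity, a contradiction.
\end{proof}

Next we build finite models of the Bernoulli shift in which unrelated $z$-orbits look independent. The use of random words for such a purpose goes back to Ornstein \cite{Orn}.

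\begin{nota*}
Let $\Delta$ be a countable nilpotent group, $z\in Z(\Delta)$ an element of infinite order, and $\beta$ the Bernoulli shift on $X=\{0,1\}^\Delta$. Let $a,a_1,\dots,a_k$ be labellings depending only on the coordinates in a nonempty finite set $D$, and put $K=D^{-1}D$. Choose finite sets $D_n\supseteq DK\cup\{z\}$ increasing to $\Delta$, and let $\Delta_n=\langle D_n\rangle$.

Given a finite quotient $Y$ of $\Delta_n$ and $\omega\in\{0,1\}^Y$, write $a[y]$ for the value of $a$ on the pattern $(\omega(\delta y))_{\delta\in D}$, and define $a_i[y]$ likewise. If $\ell$ is the order of $z$ in $Y$, set
\[e_i(y,y')=\frac1\ell\,\bigl|\{0\le t<\ell: a[z^ty']\ne a_i[z^ty]\}\bigr|.\]
\end{nota*}

\begin{lemma}\label{l:random}
For every $\eps>0$ and every $n$ there are a finite quotient $Y_n$ of $\Delta_n$ and $\omega_n\in\{0,1\}^{Y_n}$ such that:
\begin{enumerate}
\item[(a)] $D_n$ maps injectively into $Y_n$;
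\item[(b)] for uniform $y\in Y_n$, the law of $(\omega_n(\delta y))_{\delta\in D_n}$ is within $1/n$ of uniform in total variation;
\item[(c)] for all $i\le k$ and $y,y'\in Y_n$,
\[e_i(y,y')\ge\begin{cases}d(a\circ\beta(\rho),a_i)-\eps&\text{if }y'=\rho y,\ \rho\in K,\\ 1-\max_c\mu(\{a=c\})-\eps&\text{if }y'\notin Ky.\end{cases}\]
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\Delta_n$ in $\UT_N(\Z)\times F$ with $F$ finite, and let $Y$ be its image in $\UT_N(\Z/p\Z)\times F$ for a large prime $p$. Then (a) holds, $|Y|\le|F|p^{N^2}$, and $\ell\ge p$. Choose $\omega$ uniformly at random. By Lemma~\ref{l:color}, (b) holds with probability tending to $1$ as $p\to\infty$.

Fix $i,y,y'$. If $y'=\rho y$ with $\rho\in K$, then $z^ty'=\rho z^ty$ for all $t$, and by (a) the expectation of $e_i(y,y')$ is $d(a\circ\beta(\rho),a_i)$. If $y'\notin Ky$, then $Dz^ty'$ and $Dz^ty$ are disjoint for each $t$, so the expectation is at least $1-\max_c\mu(\{a=c\})$.

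The variable $e_i(y,y')$ depends on at most $2|D|\ell$ values of $\omega$, and changing one of them changes it by at most $2|D|/\ell$. By the bounded differences inequality \cite{McD}, it falls more than $\eps$ below its expectation with probability at most $\exp(-\eps^2\ell/(4|D|^3))$. There are only $k|Y|^2$ triples $(i,y,y')$, so (c) also holds with probability tending to $1$.
\end{proof}

The last ingredient is an analogue, for infinite measures, of Leibman's results \cite{Lei} on unitary actions of nilpotent groups. If a countable group acts on a $\sigma$-finite measure space $\Omega$, preserving the measure, and $L$ is a subgroup, let $\Omega_L$ be the essential union of the $L$-invariant sets of finite measure. We have $g\Omega_L=\Omega_{gLg^{-1}}$, and $\Omega_L$ is unchanged when $L$ is replaced by a subgroup of finite index.

\begin{lemma}\label{l:join}
If the acting group $H$ is finitely generated and nilpotent, then $\Omega_L\cap\Omega_{L'}=\Omega_{\langle L,L'\rangle}$ for all $L,L'\le H$.
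\end{lemma}

\begin{proof}
Only the inclusion $\subseteq$ needs proof. Suppose first that $L'$ normalizes $L$. Let $B$ and $B'$ be sets of finite measure invariant under $L$ and $L'$ respectively. The projection $h$ of $1_{B'}$ onto the $L$-invariant vectors of $L^2(\Omega)$ is $LL'$-invariant, so $\{h\ne0\}\subseteq\Omega_{LL'}$. The set $B_0=B\cap\{h=0\}$ is $L$-invariant, so $\langle1_{B_0},1_{B'}\rangle=\langle1_{B_0},h\rangle=0$. Hence $B\cap B'\subseteq\Omega_{LL'}$, as required.

For the general case we use induction on the Hirsch length of $H$. Adding the generators of $L'$ one at a time, we may assume that $L'=\langle g\rangle$ and $H=\langle L,g\rangle$. If $M=L[H,H]$ has finite index, then so does $L$, and there is nothing to prove. Otherwise the lemma holds for $M$. So for almost every $\xi\in\Omega$ there is a largest subgroup $E(\xi)\le M$ with $\xi\in\Omega_{E(\xi)}$.

The function $E$ has countably many values and satisfies $E(g\xi)=gE(\xi)g^{-1}$. By Poincar\'e recurrence, for almost every $\xi\in\Omega_L\cap\Omega_{\langle g\rangle}$ there is $n\ge1$ such that $g^n$ normalizes $E(\xi)$. The first case gives $\xi\in\Omega_{E(\xi)\langle g^n\rangle}$. This subgroup contains $L$ and $g^n$, so it has finite index in $H$. Thus $\xi\in\Omega_H$.
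\end{proof}

\begin{theorem}\label{t:nec}
Let $\Gamma$ be a countable nilpotent group and $\Delta$ an infinite subgroup which is finitely generated or torsion-free. If a generic action of $\Delta$ extends to a faithful action of $\Gamma$, then $\Delta$ is c-existentially closed in $\Gamma$.
\end{theorem}

\begin{proof}
Pick $z\in Z(\Delta)$ of infinite order. By Lemmas~\ref{l:R} and~\ref{l:central}, $z$ is central in $\Gamma$. The restrictions of faithful actions form a nonmeager set, so some faithful $\pi_0\in\Hom(\Gamma,G)$ is locally dense for $\Res$.

Let $\bar\gamma\in\Gamma^k$, with $k\geq1$, and let $\mathcal W$ be a finite set of words which are nontrivial at $\bar\gamma$. We will find $\bar\rho\in\Delta^k$ such that
\begin{enumerate}
\item[(1)] $w(\bar\rho)\ne1$ for all $w\in\mathcal W$;
\item[(2)] $v(\bar\rho)$ has finite order for each conjugacy word $v$ with $v(\bar\gamma)=1$.
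\end{enumerate}
This suffices if $\Delta$ is torsion-free. If $\Delta$ is finitely generated, compatibility with $\bar\gamma$ is expressed by finitely many equations $v_j=1$. We then add to $\mathcal W$, at the outset, the finitely many words $v_j\tau$ with $\tau\ne1$ a torsion element of $\Delta$. Conditions (1) and (2) now force $v_j(\bar\rho)=1$.

\smallskip\noindent\emph{Step 1: neighborhoods.}
Word maps are continuous on $G$ and $\pi_0$ is faithful. So there are an open neighborhood $V_0$ of $\Res(\pi_0)$, a labelling $f$ and $\eta\in(0,1/2)$ with the following property, where $f_i=f\circ\pi_0(\gamma_i)$:
\begin{equation}\label{e:sep}
\text{if $\sigma\in V_0$ and $d(f\circ\sigma(\rho_i),f_i)<\eta$ for all $i$, then $\bar\rho$ satisfies (1).}
\end{equation}
Refining $f$, we may assume that it takes each value with probability at most $1/2$. Put $\eps=\eta/(12k)$ and
\[U=\{\pi\in\Hom(\Gamma,G): d(f\circ\pi(\gamma_i),f_i)<\eps\text{ for all }i\}.\]
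By local density there is a nonempty open set $V\subseteq V_0\cap\overline{\Res(U)}$. By Theorem~\ref{t:dense}, we may identify $X$ with $\{0,1\}^\Delta$ so that the Bernoulli shift $\beta$ belongs to $V$.

Choose labellings $a,a_i$ depending on finitely many coordinates, with $d(a,f)<\eps$ and $d(a_i,f_i)<\eps$. Apply Lemma~\ref{l:random}, keeping its notation, and let
\[K_i=\{\rho\in K: d(f\circ\beta(\rho),f_i)<\eta\}.\]
By \eqref{e:sep}, every $\bar\rho\in K_1\times\dots\times K_k$ satisfies (1). By (c), in each $Y_n$,
\begin{equation}\label{e:far}
y'\notin K_iy\quad\Longrightarrow\quad e_i(y,y')\ge\eta-3\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: choice of $\bar\rho$.}
Let $\Delta_n$ act on $Y_n\times[0,1]$ through the first factor. Co-induction gives an action $\sigma_n$ of $\Delta$ with a $\Delta_n$-factor map $\phi_n$ onto $Y_n$. By (b) and Lemma~\ref{l:match}, applied to $b_n=\omega_n\circ\phi_n$, we can realize these actions on $X$ so that
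\[\sigma_n\to\beta,\qquad d(a,a[\phi_n(\cdot)])\to0,\qquad d(a_i,a_i[\phi_n(\cdot)])\to0.\]
For large $n$ we have $\sigma_n\in\overline{\Res(U)}$. Let $\ell_n$ be the order of $z$ in $Y_n$. We can then choose $\pi_n\in U$ such that
\begin{equation}\label{e:equiv}
d(\phi_n\circ\pi_n(\delta),\delta\phi_n)<1/n\qquad\text{for }\delta\in D_n\cup\{z^t:0\le t<\ell_n\}.
\end{equation}

Since $\pi_n\in U$, the probability that $a[\phi_n(\pi_n(\gamma_i)x)]\ne a_i[\phi_n(x)]$ is at most $3\eps+o(1)$. Replace $x$ by $\pi_n(z^t)x$, use \eqref{e:equiv} and the fact that $z$ commutes with $\gamma_i$, and average over $t$. This yields
\[\int e_i\bigl(\phi_n(x),\phi_n(\pi_n(\gamma_i)x)\bigr)\,d\mu(x)\le3\eps+o(1).\]
By \eqref{e:far}, the probability that $\phi_n(\pi_n(\gamma_i)x)\notin K_i\phi_n(x)$ is at most
\[\frac{3\eps+o(1)}{\eta-3\eps}\le\frac1{3k}+o(1).\]
The sets $K_i$ are finite and do not depend on $n$. After passing to a subsequence, there are therefore $\bar\rho\in K_1\times\dots\times K_k$ and $c>0$ such that, for all $n$,
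\begin{equation}\label{e:pos}
\mu(\{x:\phi_n(\pi_n(\gamma_i)x)=\rho_i\phi_n(x)\text{ for all }i\})\ge c.
\end{equation}

\smallskip\noindent\emph{Step 3: $\bar\rho$ satisfies $(2)$.}
Let $v$ be a conjugacy word with $v(\bar\gamma)=1$. Let $\Delta'$ be generated by the coefficients of $v$ and the $\rho_i$, and put
\[H=\langle\Delta',\gamma_1,\dots,\gamma_k\rangle\times\Delta',\qquad L_0=\{(\delta,\delta):\delta\in\Delta'\},\qquad h_i=(\gamma_i,\rho_i).\]
The group $H$ is finitely generated and nilpotent. For large $n$ it acts on $X\times Y_n$ by $(\gamma,\delta)(x,y)=(\pi_n(\gamma)x,\delta y)$, preserving the product of $\mu$ and counting measure. The graph $A_n$ of $\phi_n$ has measure $1$.

Let $\Omega=\{0,1\}^H\setminus\{0\}$, with the shift action. It is locally compact, and is covered by the translates of the compact open set $A=\{\xi:\xi(1)=1\}$. Push the measure of $X\times Y_n$ forward by the equivariant map $p\mapsto(1_{A_n}(hp))_{h\in H}$, and restrict it to $\Omega$. We obtain invariant Radon measures giving mass $1$ to $A$. A subsequence converges vaguely to an invariant Radon measure $\lambda$, and the masses of compact open sets converge. Thus $\lambda(A)=1$ and, modulo $\lambda$-null sets:
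\begin{itemize}
\item $A$ is $L_0$-invariant, by \eqref{e:equiv};
\item the sets $(1,\delta)A$, $\delta\in\Delta'$, are pairwise disjoint, by (a);
\item $B=A\cap\bigcap_ih_i^{-1}A$ has measure at least $c$, by \eqref{e:pos}.
\end{itemize}
The set $h_i^{-1}A$ is invariant under $L_i=h_i^{-1}L_0h_i$. By Lemma~\ref{l:join}, $B\subseteq\Omega_E$, where $E=\langle L_0,\dots,L_k\rangle$. So some $B'\subseteq A$ of positive measure lies in an $E$-invariant set of finite measure.

Because $v$ is a conjugacy word, $E$ contains $(v(\bar\gamma),v(\bar\rho))=(1,v(\bar\rho))$. If $v(\bar\rho)$ had infinite order, the translates of $B'$ by the powers of this element would be pairwise disjoint, which is impossible. This proves (2).
\end{proof}

The proof of the main theorem is complete.

\subsection{Consequences}
We begin by comparing (iv) with the abelian results.

\begin{prop}
Let $\Gamma$ be abelian, written additively, and let $\Delta$ be infinite. Then $\Delta$ is c-existentially closed in $\Gamma$ if and only if $n\Gamma=n\Delta$ whenever $n\Delta$ is finite.
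\end{prop}

\begin{proof}
Conjugacy words are constant, so compatibility is automatic. If $n\Delta$ is finite, the inequations $nx\ne\delta$, $\delta\in n\Delta$, have no common solution in $\Delta$. This gives necessity.

Conversely, let $n_0\ge0$ generate the ideal $\{n: n\Delta\text{ is finite}\}$, and let $\Delta_0$ be the finite index subgroup of $\Delta$ killed by $n_0$. Given $\bar\gamma$, the tuples $\bar\rho\in\Delta^k$ with $n_0\bar\rho=n_0\bar\gamma$ form a coset of $\Delta_0^k$. If $n_0$ divides every $n_i$, the word $\delta+\sum n_ix_i$ has the same value on this coset as at $\bar\gamma$. Otherwise its zeros there lie in a coset of a subgroup of infinite index. Finitely many cosets of infinite index cannot cover a group \cite{Neu}.
\end{proof}

This condition holds if $\Delta$ has infinite exponent or if $\Gamma$ embeds in $\Delta$. So Theorem~\ref{t:suff} recovers the extension theorems of \cite{Mel} and \cite{Ag12} for infinite $\Delta$. Conversely, Ageev's theorem shows that (i) implies (iv) for all abelian pairs with $\Delta$ infinite.

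\begin{cor}\label{c:normal}
Let $\Delta\le\Gamma$ be as in the main theorem, and assume that $\Delta$ is abelian, normal, or of finite index. A generic action of $\Delta$ extends to a free action of $\Gamma$ if and only if $\Gamma=\Delta Z(\Gamma)$.
\end{cor}

\begin{proof}
Suppose that $\Gamma=\Delta Z(\Gamma)$. Write $\gamma_i=\delta_ic_i$ with $\delta_i\in\Delta$ and $c_i$ central, and take $z\in Z(\Delta)$ of infinite order. Every tuple $\rho_i=\delta_iz^{t_i}$ is compatible with $\bar\gamma$. If $w$ has exponent sum $n_i$ in $x_i$, then $w(\bar\rho)=w(\bar\delta)z^{\sum n_it_i}$. This equals $w(\bar\gamma)$ if all $n_i$ vanish, and otherwise it is nontrivial for $\bar t$ outside a hyperplane. So (iv) holds.

Now assume (iv). If $\Delta$ is abelian, the inequation $[x_1,x_2]\ne1$ shows that $\Gamma$ is abelian. If $\Delta$ is normal, then \eqref{e:r} shows that each element of $\Gamma$ acts on $\Delta$ as an inner automorphism. So $\Gamma=\Delta C$, where $C$ is the centralizer of $\Delta$. A tuple compatible with a tuple from $C$ lies in $Z(\Delta)$, so the same inequation shows that $C$ is abelian, hence central.

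Finally, suppose that $\Delta$ has finite index. Then the torsion subgroup of $\Gamma$ is finite. Given $\gamma\in\Gamma$, we can therefore choose $r\colon M(\gamma)\to\Delta$ as in \eqref{e:r} so that it kills no nontrivial torsion element. Its kernel meets $\Delta$ trivially, so it is finite, hence trivial. As $r$ is a retraction, $M(\gamma)=\Delta$. Thus $\Delta$ is normal, and the previous case applies.
\end{proof}

We can also say when $\Res$ has comeager image.

\begin{cor}\label{c:image}
Let $\Gamma$ be finitely generated and nilpotent, and let $\Delta\le\Gamma$ be infinite. A generic action of $\Delta$ extends to some action of $\Gamma$ if and only if there is a normal subgroup $N$ of $\Gamma$, with $N\cap\Delta=\{1\}$, such that $\Delta$ is c-existentially closed in $\Gamma/N$.
\end{cor}

\begin{proof}
Suppose that $\Res$ has comeager image. There are countably many normal subgroups, so for some $N$ the restrictions of the actions with kernel $N$ form a nonmeager, hence comeager, set. A generic action of $\Delta$ is faithful, so $N\cap\Delta=\{1\}$, and Theorem~\ref{t:nec} applies to $\Gamma/N$. The converse follows from the main theorem.
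\end{proof}

\begin{cor}\label{c:heis}
Let $R$ be a countable commutative ring with $\Z$ as a unital subring. A generic action of $\UT_3(\Z)$ extends to a free action of $\UT_3(R)$ if and only if the additive group $R/\Z$ is torsion-free. Moreover, a generic action of $\UT_3(\Z)$ extends to no action of $\UT_3(\Z[1/2])$.
\end{cor}

\begin{proof}
Let $\Delta=\UT_3(\Z)$, and write the group law as
\[(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab').\]
Suppose that $a\in R\setminus\Z$ has a nonzero multiple in $\Z$. Then $\Delta$ has finite index in $\Gamma'=\langle\Delta,(a,0,0)\rangle$. It is not normal, since $[(a,0,0),(0,1,0)]=(0,0,a)$. By Corollary~\ref{c:normal}, a generic action has no free extension to $\Gamma'$. For $a=1/2$ the group $\Gamma'$ is torsion-free, so $N=\{1\}$ is the only candidate in Corollary~\ref{c:image}, and there is no extension at all.

Suppose now that $R/\Z$ is torsion-free. The entries of a given tuple $\bar\gamma$ lie in an additive subgroup $R_0$ with a basis $1,e_1,\dots,e_m$. Replacing $e_j$ by an indeterminate $t_j$ gives a tuple $\bar\gamma(\bar t)$ in $\UT_3(\Z[t_1,\dots,t_m])$ which specializes to $\bar\gamma$. Finitely many words which are nontrivial at $\bar\gamma$ are nontrivial at $\bar\gamma(\bar t)$, and so at some integer specialization $\bar\rho$.

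The tuple $\bar\rho$ is obtained by applying to the entries of $\bar\gamma$ an additive map $\ell\colon R_0\to\Z$ with $\ell(1)=1$. The map $(a,b,c)\mapsto(a,b,\ell(c))$ is a homomorphism from the group $\Z\times\Z\times R_0$ to $\Delta$. Conjugating $(a,b,c)\in\Delta$ by $(a',b',c')$ gives $(a,b,c+ab'-a'b)$, so this homomorphism restricts to a map as in \eqref{e:r}. Hence (iv) holds.
\end{proof}

For example, a generic action of $\UT_3(\Z)$ extends to a free action of $\UT_3(\Z[i])$. On the other hand it does not embed in an action of $\UT_3(\mathbb R)$, in contrast with the results of \cite{RS,Tik} for $\Z^d\le\mathbb R^d$.

The next corollary confirms the expectation in \cite{Mel} that a general answer must be complicated. Encoding Diophantine equations by commutators is a classical idea; see \cite{Rom}.

\begin{cor}
No algorithm, given a finite presentation of a nilpotent group $\Gamma$ and an embedding of $\Delta=\UT_5(\Z)$ in $\Gamma$, decides whether a generic action of $\Delta$ extends to an action of $\Gamma$.
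\end{cor}

\begin{proof}
Let $P$ be a nonconstant integer polynomial. By adding unknowns, rewrite $P=0$ as a system $\Sigma$ of equations of the forms $u_i=1$, $u_i+u_j=u_l$ and $u_iu_j=u_l$. This system is solvable in $\mathbb C$, and it is solvable in $\Z$ exactly when $P$ has an integer zero.

Write $e_{ij}(a)$ for the elementary matrices, and $e_{ij}=e_{ij}(1)$. For each $u_i$ take two group variables $x_i,y_i$, and form the conjugacy words $p_i=[e_{12},x_i]$ and $q_i=[e_{34},y_i]$. Evaluate them in $\UT_5(\mathbb C)$, and let $a_i$ be the $(2,3)$-entry of $x_i$ and $b_i$ the $(4,5)$-entry of $y_i$. Modulo the third term of the lower central series, $p_i=e_{13}(a_i)$, and $q_i$ is the product of $e_{35}(b_i)$ and some $e_{24}(\cdot)$. Therefore
\[[p_i,e_{35}]=e_{15}(a_i),\qquad[e_{13},q_j]=e_{15}(b_j),\qquad[p_i,q_j]=e_{15}(a_ib_j).\]
So a finite set $\mathcal V$ of conjugacy words expresses that $a_i=b_i$ for all $i$ and that $(a_i)$ solves $\Sigma$.

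Let $\Gamma$ be the largest nilpotent quotient of class at most $4$ of $(\Delta*F_k)/\langle\!\langle\mathcal V\rangle\!\rangle$, where $F_k$ is free on all the variables. A finite presentation of $\Gamma$ can be computed from $P$, and a complex solution of $\Sigma$ shows that $\Delta$ embeds in $\Gamma$. If $\Sigma$ has an integer solution, then $\Gamma$ retracts onto $\Delta$, and every action extends. If a generic action extends, then by Corollary~\ref{c:image} the equations $\mathcal V$ have a solution in $\Delta$, so $\Sigma$ has an integer solution. We conclude by the unsolvability of Hilbert's tenth problem \cite{Mat}.
\end{proof}

\subsection{Possible generalizations}
It is natural to ask whether the main theorem holds for all infinite subgroups of countable nilpotent groups, or for finitely generated virtually nilpotent groups. The next result refutes both. Generic actions of groups similar to the first example were used by Ageev \cite{Ag05} for another purpose.

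\begin{theorem}\label{t:wreath}
Let $B$ be either $\Z$ or $\bigoplus_{\mathbb N}\Z/2\Z$. Let $\Gamma=(B\times B)\rtimes\langle g\rangle$, where the involution $g$ exchanges the factors, and let $\Delta=B\times\{0\}$. Then $\Res$ is category-preserving, although $\Delta$ is not c-existentially closed in $\Gamma$.
\end{theorem}

In the first case $\Gamma$ is virtually abelian, and in the second it is nilpotent of class $2$.

\begin{proof}
The last assertion holds because $\Delta$ is abelian and $\Gamma$ is not. For the first, we define finite quotients $Y_n$ of $B$ with involutive automorphisms $\kappa$. If $B=\Z$, let $Y_n=\Z/(n^2-1)\Z$, and let $\kappa$ be multiplication by $n$. Otherwise let $Y_n$ be the projection to the first $2n$ coordinates, and let $\kappa$ exchange the two halves. The group $\Gamma$ acts on $Y_n$ by $(b,b')y=y+b+\kappa b'$ and $gy=\kappa y$. A nonzero element of $B\times B$ has no fixed point for large $n$. Any element outside $B\times B$ fixes at most $|\ker(1-\kappa)|=o(|Y_n|)$ points.

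By Theorem~\ref{t:dense}, every nonempty open subset of $\Hom(\Gamma,G)$ contains a set $U$ as in Lemma~\ref{l:factor}, with $f_s=f\circ\beta(s)$ for a copy $\beta$ of the Bernoulli shift. Apply Lemmas~\ref{l:color} and~\ref{l:match} to the actions on $Y_n\times[0,1]$. For large $n$ we obtain $\pi\in\Hom(\Gamma,G)$, a $\Gamma$-factor map $W\colon X\to Y_n$ for $\pi$, and a function $a$ on $Y_n$ such that
\[d(f,a\circ W)<\eps/4,\qquad d(f_s,a\circ(sW))<\eps/4\quad(s\in S).\]

Given $\sigma\in\Hom(B,G)$, let $B\times B$ act on $X\times X$ by $\sigma\times\sigma$, and let $g$ exchange the coordinates. Fix a section $j\colon Y_n\to B$, and for $\xi=(x_1,x_2)$ put
\[W'(\xi)=W(x_1)+\kappa W(x_2),\qquad\phi(\xi)=\sigma\bigl(j(\kappa W(x_2))\bigr)x_1.\]
Since $B$ is abelian, $\phi$ is a $\Delta$-factor map onto $\sigma$. We always have $W'(g\xi)=gW'(\xi)$. As $\sigma\to\Res(\pi)$, each equality $W(\sigma(b)x)=W(x)+b$ holds with probability tending to $1$. Hence so do the equalities $W(\phi(\xi))=W'(\xi)$ and $W'(s\xi)=sW'(\xi)$ for $s\in S$.

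Thus, for all $\sigma$ in some neighborhood of $\Res(\pi)$ and each $s\in S$, we have $W(\phi(s\xi))=sW(\phi(\xi))$ outside a set of measure less than $\eps/2$. By Lemma~\ref{l:factor}, this neighborhood is contained in $\overline{\Res(U)}$.
\end{proof}

So a generic transformation $T$ is conjugate, by an involution, to a transformation which commutes with $T$ and generates with it a free $\Z^2$-action. By Lemmas~\ref{l:R} and~\ref{l:central}, this cannot happen inside a nilpotent subgroup of $G$. The construction above uses two copies of the given action at once, whereas the proof of Theorem~\ref{t:suff} selects a single one. We do not know whether these two mechanisms account for all extensions.

\begin{question}
For which subgroups $\Delta$ of a finitely generated virtually nilpotent group $\Gamma$ is $\Res$ category-preserving? What is the answer when $\Gamma$ is countable nilpotent and $\Delta$ has infinite torsion subgroup?
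\end{question}

\end{document}
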